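\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,algorithm,fullpage,hyperref}
\usepackage[noend]{algpseudocode}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\tL}{\widetilde{L}}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\Hel}{Hel}
\DeclareMathOperator{\Est}{Est}

\title{Privacy and Forgetting for Every Label-Invariant Problem\\ in the Sliding Window Model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
An organization that publishes statistics about recent activity faces three constraints: the data is too large to store, the releases must protect individuals, and records must be erased when their retention period ends. Sliding window algorithms address the first constraint. The second has been met for particular classes of statistics, and the standard histogram frameworks violate the third by keeping summaries of expired records.

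In this paper, we meet all three constraints for \emph{every} problem on the frequencies of the last $W$ updates that does not depend on the names of the items, over a universe of size $n\ge 2W$. Suppose such a problem has some sliding window algorithm that uses $s$ bits. We show that it is also solved by one fixed sketch that is $\eps$-differentially private under continual release and whose memory is exactly independent of expired updates. On streams of length $m$, the sketch uses $\poly(s,\log nm,1/\eps)$ bits, and its answers are valid after changing at most a similar number of updates. We assume no monotonicity, smoothness, or tunable accuracy.

The main step shows that small space by itself forces a problem to be stable under perturbations of the frequencies. This characterizes the sliding window space complexity of every label-invariant problem up to a polynomial. Finally, we give an order-dependent problem for which forgetting raises the space from $O(\log W)$ to $\Omega(W^{1/5})$.
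\end{abstract}

\section{Introduction}
Many services collect a stream of user activity, report on its recent part, and promise to delete the rest. Blocki, Lee, Mukherjee, and Zhou~\cite{BLMZ23} studied this setting for a basic task, the private release of $L_2$-heavy hitters in small space. They observed that the usual sliding window algorithms have high sensitivity, and that the $L_2$ guarantee seems to be the strongest one available in polylogarithmic space. Their work suggests a general question: \emph{which sliding window problems can be solved privately in small space?} We answer it for all label-invariant problems, with an output after every update.

\begin{definition}[Differential privacy~\cite{DMNS06,DNPR10}]
A streaming algorithm is \emph{$\eps$-differentially private under continual release} if changing one update changes the probability of any event, defined on the entire sequence of outputs, by a factor of at most $e^\eps$.
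\end{definition}

\paragraph{The sliding window model.}
The input is a stream $u_1,\ldots,u_m\in[n]$. At time $t\ge W$, the \emph{window} is $u_{t-W+1},\ldots,u_t$. Its frequency vector lies in
\[\calF=\{f\in\mathbb{Z}_{\ge0}^n:\|f\|_1=W\}.\]
We assume $n,m\ge 2W$ for our results on frequency vectors. The \emph{profile} of $f$ is the multiset of its nonzero entries. A \emph{label-invariant problem} $\calP$ assigns to each $f\in\calF$ a nonempty set $\calP(f)$ of valid answers that depends only on the profile. Examples include approximating a frequency moment, the entropy, a symmetric norm, or a sum $\sum_i G(f_i)$ for any function $G$. Promise problems and search problems on the profile are also included.

The model says which updates an answer should describe, but not which updates the memory may describe. Indeed, exponential and smooth histograms~\cite{DGIM02,BO07} keep a sketch that starts before the window. A retention policy asks for more.

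\begin{definition}[Forgetful algorithm]
A sliding window algorithm is \emph{forgetful} if, for every fixing of its coins, its memory at time $t$ is a function of $t$ and the last $W$ updates.
\end{definition}

\subsection{Our Contributions}
Our main result is a single private and forgetful sketch that can replace every small-space algorithm for a label-invariant problem.

\begin{theorem}\label{thm:main}
For any $s\ge1$ and $\eps,\gamma\in(0,1)$, there exist $\Delta=\poly(s,\log nm,1/\eps,1/\gamma)$ and an algorithm that publishes a summary after each update, such that:
\begin{enumerate}
\item (Privacy) The algorithm is $\eps$-differentially private under continual release.
\item (Forgetting) The algorithm is forgetful.
\item (Accuracy) Let $\calP$ be any label-invariant problem that has an $s$-bit sliding window algorithm with error probability $\beta$. There is a decoder that maps the current summary to an answer, with the following guarantee at each time $t\ge W$. With probability at least $1-\beta-\gamma$, the answer is valid for a window that differs from the true one in at most $\Delta$ updates. If the true window has at least $\Delta$ distinct items, then with this probability the answer is valid for the true window itself.
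\item (Complexity) The algorithm uses $\poly(s,\log nm,1/\eps,1/\gamma)$ bits of space.
\end{enumerate}
\end{theorem}

Some edits are unavoidable: one can decide in $O(\log nW)$ bits whether all updates in the window are equal, but not privately. For estimation problems, the guarantee takes a familiar form and holds at all times simultaneously.

\begin{corollary}\label{cor:est}
For any $s\ge1$ and $\eps,\delta\in(0,1)$, there is a forgetful algorithm that is $\eps$-differentially private under continual release and has the following guarantee with probability $1-\delta$. For all $t\ge W$, and all label-invariant $F\ge0$ that can be $(1\pm\alpha)$-approximated on sliding windows in $s$ bits with probability $2/3$, its summary yields an estimate $\widehat F$ with
\[|\widehat F-F(f)|\le\alpha F(f)+(1+\alpha)\Delta_F\Delta.\]
Here $\Delta_F$ is the largest change in $F$ caused by one update, and both $\Delta$ and the space are $\poly(s,\log\frac{nm}{\delta},\frac1\eps)$. The additive term vanishes on windows with at least $\Delta$ distinct items.
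\end{corollary}

These results rest on a characterization of the non-private model. For $v>0$, define
\[N_f(v)=|\{i:f_i\ge v\}|,\qquad c_f(v)=\sum_i\min(1,f_i/v)^2.\]
We think of $c_f(v)$ as the size of the crowd in which an item of frequency $v$ can hide.

\begin{definition}[Stability]
For $f,g\in\calF$, we write $f\sim_\eta g$ if for all $v>0$,
\begin{equation}\label{eq:close}
N_f(v)\le N_g((1-\eta)v)+\eta\,(c_f(v)+c_g(v)),
\end{equation}
and the same holds with $f$ and $g$ exchanged. A problem $\calP$ is \emph{$(\eta,\beta)$-stable} if for each $g\in\calF$ there is a distribution $\mu_g$ on answers such that $\mu_g(\calP(f))\ge1-\beta$ for every $f\sim_\eta g$.
\end{definition}

\begin{theorem}\label{thm:char}
Let $\calP$ be label-invariant, let $\gamma,\delta\in(0,1)$, and let $L=\lceil\log_2 4W\rceil$.
\begin{enumerate}
\item (Space forces stability) If $\calP$ has an $s$-bit sliding window algorithm with error $\beta$, then $\calP$ is $(\eta,\beta+\gamma)$-stable for $\eta=\Omega\big(\gamma^8/((s+L)^4L^4)\big)$.
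\item (Stability suffices) If $\calP$ is $(\eta,\beta)$-stable for $\eta\le\frac1{20}$, then $\calP$ has a forgetful algorithm with error $\beta+\delta$ that uses $\tO(\eta^{-8})$ bits.
\end{enumerate}
\end{theorem}

Thus, up to a small change in the error probability, polylogarithmic space is equivalent to stability at an inverse polylogarithmic radius. The algorithm in the second part only estimates $L_2$ norms of hashed substreams. In this sense, $L_2$ estimation is complete for label-invariant sliding window problems.

For general problems, forgetting can be exponentially expensive, even in a weak form.

\begin{theorem}\label{thm:sep}
For infinitely many $W$, there is an order-dependent problem over an alphabet of size at most $W$ such that:
\begin{enumerate}
\item It has a deterministic sliding window algorithm that uses $O(\log W)$ bits.
\item Suppose an algorithm has error at most $1/3$, and its output distributions are within total variation distance $1/10$ on any two streams with the same length and the same window. Then it uses $\Omega(W^{1/5})$ bits.
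\end{enumerate}
\end{theorem}

We remark that our polynomials are large, so specialized algorithms such as~\cite{FSW25,EMM23} remain much smaller for the problems they solve. We also bound only the memory kept between updates, and not the resources of the decoder. The given $s$-bit algorithm is allowed the same freedom.

\subsection{Related Work}
\paragraph{Zero-one laws and universal sketches.}
The closest non-private result is due to Braverman, Ostrovsky, and Roytman~\cite{BOR15}. They gave a sliding window zero-one law for sums $\sum_iG(f_i)$ with monotone $G$, and a universal sketch for a broad class of such sums. For ordinary streams, there are characterizations for monotone sums~\cite{BO10}, nearly all other sums~\cite{BCWY16}, and symmetric norms~\cite{BBCKY17}. Symmetric norms were later treated on sliding windows~\cite{BWZ21} and with privacy~\cite{BMWZ23}. Like much of this work, we estimate level sets by subsampling, following Indyk and Woodruff~\cite{IW05}. Theorem~\ref{thm:char} is analogous to Valiant's canonical tester for symmetric properties of distributions~\cite{Val11}. That result assumes a continuity condition, whereas we derive one from the space bound.

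\paragraph{Private streaming algorithms.}
Private sliding window algorithms are known for heavy hitters~\cite{Upa19,BLMZ23} and, under continual release, for frequency moments~\cite{EMM23}. Ghazi et al.~\cite{GKMN23} privately count the items that occur at least $k$ times in a window. Two generic transformations are closest to ours. That of~\cite{BGMZ23} gives a single release for low-sensitivity statistics. That of~\cite{GTZ26} gives continual release for monotone statistics on insertion-only streams. Both require an algorithm with tunable accuracy. In other settings, privacy can cost exponentially more space: see~\cite{DSWZ23} under cryptographic assumptions, and~\cite{ELM26} for user-level privacy.

\paragraph{Deleting data.}
Forgetfulness is a form of history independence~\cite{NT01}. Kaplan et al.~\cite{KKMNS26} recently combined continual privacy with \emph{retroactivity}, which requires future outputs to be independent of deleted data. They also gave a transformation for sliding windows, based on sampling from the window. Forgetfulness implies the corresponding guarantee for expired updates and also constrains the memory.

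\subsection{Overview of Our Techniques}
\paragraph{Why the window matters.}
A linear sketch can test whether all frequencies are even, so small space does not imply stability for ordinary streams. A sliding window algorithm, however, must be ready for many starting points, and it cannot remember what happened near most of them. This idea underlies the index-type lower bounds of~\cite{DGIM02,BGLWZ18}. We need more than a lower bound for one pair of inputs. Since $\calP$ may be a promise problem, we cannot pass between nearby profiles through a chain of correct answers. Instead, we build one random stream that hides \emph{all} differences among the profiles close to a given $g$.

\paragraph{Hiding the differences.}
These profiles share a large core. Each is obtained by slightly increasing the core frequencies and adding relatively few extra items. Our stream begins with many independent epochs, and the window starts at a random one. That epoch carries the small increases, so the algorithm learns little about them. It also holds a random share of some core items, whose remaining shares arrive at the very end. Once the epoch is forgotten, these final shares look like fresh noise. We hide the extra items in this noise using the information bound for multiparty disjointness~\cite{BJKS04,Jay09}. The minimax theorem then gives one answer distribution for all the nearby profiles.

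\paragraph{A histogram that only looks forward.}
For the upper bound, we replace the smooth histogram by a structure in which the fate of a timestamp depends only on later updates. We compare the dyadic block that starts at the timestamp, as in a Fenwick tree~\cite{Fen94}, with the suffix that starts there. This makes the structure forgetful. All comparisons use the noisy dyadic sums of the tree mechanism~\cite{DNPR10,CSS11}. Hence the choice of timestamps is post-processing, and the sensitivity barrier of~\cite{BLMZ23} does not arise.

\paragraph{From norms to profiles.}
If we hash into many more than $c_f(v)$ buckets, then the fraction of buckets with $L_2$ norm at least $v$ reveals $N_f(v)$. Noise destroys this test for small $v$. For those $v$, we keep the last few timestamps of each bucket and add noise to the resulting counts.

\subsection{Paper Organization}
Section~\ref{sec:prelim} gives preliminaries. In Section~\ref{sec:stab}, we prove that small space forces stability. In Section~\ref{sec:sketch}, we construct the sketch and prove Theorem~\ref{thm:main}. Section~\ref{sec:sep} proves Theorem~\ref{thm:sep}.

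\section{Preliminaries}\label{sec:prelim}
Logarithms are in base two. We set $L=\lceil\log 4W\rceil$ and $\lambda=\lceil\log m\rceil+1$. The notation $\tO$ hides factors polylogarithmic in $n$, $m$, and the inverses of the accuracy, privacy, and failure parameters.

We write $d_f=N_f(1)$. Note that $c_f(v)$ is nonincreasing, $v^2c_f(v)$ is nondecreasing, and $N_f(v)\le c_f(v)\le d_f$. Also $c_f(v)=d_f$ for $v\le1$. By rounding $v$ up, it suffices to check \eqref{eq:close} for integers $v\in[W]$.

\subsection{Differential Privacy}
Discrete Laplace noise of scale $b$ takes the value $z\in\mathbb{Z}$ with probability proportional to $e^{-|z|/b}$. Its magnitude exceeds $b\ln(2/\delta)$ with probability at most $\delta$. Adding it independently to each entry of an integer vector with $L_1$ sensitivity $b\eps$ is $\eps$-differentially private. We use basic composition and post-processing freely. Noisy counters and noise values are stored modulo a sufficiently large $\tO(1)$-bit integer. This is post-processing, and it has no effect when the noise obeys the bounds stated below.

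A \emph{dyadic interval} is a set of times $[a2^\ell,(a+1)2^\ell)$, and $\ell$ is its level. Each time in $[m]$ lies in at most $\lambda$ dyadic subintervals of $[m]$. The \emph{pieces} of an interval $I\subseteq[m]$ are its maximal dyadic subintervals. There are at most $2\lambda$ of them, and they partition $I$.

\subsection{Norm Estimation}
\begin{theorem}[AMS sketch~\cite{AMS99}]\label{thm:ams}
For $\sigma,\delta\in(0,1)$, there is a random $\Phi\in\{\pm1\}^{k\times n}$ with $k=O(\sigma^{-2}\log\frac2\delta)$, described by $O(k\log n)$ bits, such that for each $x$ we have $|\Est(\Phi x)-\|x\|_2|\le\sigma\|x\|_2$ with probability $1-\delta$. Here $\Est$ is a median of root-mean-squares of groups of entries, so $|\Est(y)-\Est(y')|\le\|y-y'\|_\infty$.
\end{theorem}

\subsection{Sliding Window Model}
In our lower bounds, an $s$-bit algorithm has at most $2^s$ states. Its transitions and output may depend arbitrarily on the time and on a random string that is not charged to its space. It has error $\beta$ if, on each stream of length between $W$ and $2W$, its final answer is valid with probability at least $1-\beta$. Our own algorithms are charged for their hash functions, and their fresh coins are indexed by the time at which they are tossed.

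\subsection{Hiding a Column}
We need a distributional form of the disjointness lower bound. The argument is that of~\cite{BJKS04,Jay09}, and we include it for completeness. A \emph{null column} in $\{0,1\}^P$ is zero with probability $1/2$, and otherwise is a uniformly random unit vector.

\begin{lemma}\label{lem:hide}
Let $P\ge2$ be a power of two. Suppose $P$ players each hold one row of a $P\times B$ binary matrix and run a private-coin blackboard protocol with at most $C$ bits of communication. Let $k\in[B]$ be uniform. For $b\in\{0,1\}$, let $T_b$ be the transcript when every entry of column $k$ is $b$ and the other columns are independent null columns. Then $(k,T_0)$ and $(k,T_1)$ are within total variation distance $\sqrt{8PC/B}$.
\end{lemma}
\begin{proof}
Let $\Hel^2(\mu,\nu)=\frac12\|\sqrt\mu-\sqrt\nu\|_2^2$. Total variation distance is at most $\sqrt2\Hel$. Moreover, a sample from $\mu$ or $\nu$, selected by a uniform bit, has at least $\Hel^2(\mu,\nu)$ bits of information about that bit~\cite{BJKS04}.

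Write null column $k$ as $\beta_ke_{D_k}$, where $\beta_k$ is a uniform bit and $D_k$ is a uniform player. If all columns are null and $T$ is the transcript, then $\sum_kI(\beta_k;T\mid D)\le C$. Fix $k$ and $D_{-k}$, and let $\mu_A$ be the law of the transcript when column $k$ is the indicator of $A$. The rows are now independent, so $\mu_A(T)$ is a product of one factor per player. Hence for disjoint $A,A'$, we have $\mu_A\mu_{A'}=\mu_\emptyset\mu_{A\cup A'}$ pointwise, and thus $\Hel(\mu_A,\mu_{A'})=\Hel(\mu_\emptyset,\mu_{A\cup A'})$.

For a partition of the players into sets $A_1,\ldots,A_q$ with $q$ even, Euclidean geometry gives
\[\sum_{i<j}\Hel^2(\mu_{A_i},\mu_{A_j})\le q\sum_i\Hel^2(\mu_\emptyset,\mu_{A_i}).\]
A random perfect matching contains each pair with probability $\frac1{q-1}$. So we can merge the sets in pairs while increasing $\sum_i\Hel^2(\mu_\emptyset,\mu_{A_i})$ by a factor of at most $\frac q{q-1}$. Start from singletons and note that $\prod_{q=2,4,8,\ldots}\frac q{q-1}<4$. This gives
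\[\Hel^2(\mu_\emptyset,\mu_{\mathrm{all}})\le4\sum_p\Hel^2(\mu_\emptyset,\mu_{\{p\}}).\]
Averaged over $D_{-k}$, the right side is at most $4P\cdot I(\beta_k;T\mid D)$. Averaging over $k$ and applying Jensen's inequality finishes the proof.
\end{proof}

\section{Small Space Forces Stability}\label{sec:stab}
In this section, we prove the first part of Theorem~\ref{thm:char}.

\subsection{A Common Core}
We first show that close vectors have comparable crowds.

\begin{lemma}\label{lem:crowd}
If $f\sim_\eta g$ and $\eta\le\frac1{100L}$, then $c_f(v)\le2c_g(v)$ for all $v>0$.
\end{lemma}
\begin{proof}
It suffices to consider $1\le v\le W$. Let $c=c_f+c_g$. Since $c$ is constant on $(0,1]$ and $u^2c(u)$ is nondecreasing, $\int_0^v2u\,c(u)\,du\le(1+2\ln v)v^2c(v)$. Therefore by \eqref{eq:close},
\[v^2c_f(v)=\int_0^v2uN_f(u)\,du\le\frac{v^2c_g(v)}{(1-\eta)^2}+2\eta Lv^2\,(c_f(v)+c_g(v)).\]
Rearranging gives the claim.
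\end{proof}

A \emph{scale} is an integer $h$ with $0\le h\le\log W$. There are at most $L$ scales.

\begin{lemma}[Core decomposition]\label{lem:core}
There is a constant $c_0>0$ for which the following holds. Let $\zeta\in(0,\frac1{10}]$, $\Lambda\ge1$, $\eta\le c_0\zeta^2/(L\Lambda)$, and $g\in\calF$. Then there are positive integers $z_1,\ldots,z_d$, called the core, and integers $r_h\ge0$ and $0\le\ell_h\le h$ for each scale $h$, such that:
\begin{enumerate}
\item The profile of every $f\sim_\eta g$ consists of $d$ entries $z_i+a_i(f)$ with $0\le a_i(f)\le\zeta z_i$, together with at most $r_h$ \emph{extra} entries in $[2^h,2^{h+1})$ for each $h$.
\item For each $h$, at least $\Lambda4^{h-\ell_h}r_h$ of the $z_i$ are at least $2^{\ell_h}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $q=1+\zeta/3$. For each integer $b\ge0$, the range $[q^{b-1},q^b]$ contains $\Omega(\zeta/\eta)$ disjoint intervals of the form $[(1-\eta)v,v/(1-\eta))$. Choose $v_b$ so that its interval contains at most $O(\eta/\zeta)N_g(q^{b-1})=O(\eta/\zeta)c_g(v_b)$ entries of $g$. By \eqref{eq:close} and Lemma~\ref{lem:crowd}, every $f\sim_\eta g$ satisfies
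\[N_g(v_b/(1-\eta))-3\eta c_g(v_b)\le N_f(v_b)\le N_g((1-\eta)v_b)+3\eta c_g(v_b).\]
Hence the number of entries of $f$ in the class $[v_b,v_{b+1})$ varies by at most $O(\eta/\zeta)c_g(v_b)$ as $f$ ranges over the vectors close to $g$. Put the minimum of this number of copies of $\lceil v_b\rceil$ into the core. The classes cover all positive integers, and $v_{b+1}\le(1+\zeta)v_b$. Only $O(1/\zeta)$ classes meet $[2^h,2^{h+1})$, and each of them has $c_g(v_b)\le4c_g(2^h)$. So the first claim holds with $r_h=\lfloor\kappa c_g(2^h)\rfloor$ for some $\kappa=O(\eta/\zeta^2)$. We choose $c_0$ so that $\kappa\le1/(16L\Lambda)$.

For the second claim, apply the first to $g$ itself. With $v=2^h$, we get
\[v^2c_g(v)\le2v^2c_z(v)+\sum_{h'}\kappa c_g(2^{h'})\min(2^{h'+1},v)^2\le2v^2c_z(v)+4L\kappa v^2c_g(v).\]
Thus $c_g(2^h)\le4c_z(2^h)$. Since $4^hc_z(2^h)\le\sum_{\ell=0}^h4^{\ell+1}N_z(2^\ell)$, some $\ell\le h$ satisfies
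\[N_z(2^\ell)\ge\frac{4^{h-\ell}c_g(2^h)}{16L}\ge\Lambda4^{h-\ell}r_h.\qedhere\]
\end{proof}

\subsection{The Random Stream}
Let $\calA$ be an $s$-bit algorithm for $\calP$ with error $\beta$. We include the time in its state and let it ignore all updates after the first $2W$. Its state then has $S=s+L$ bits. Set
\[K=\lceil4S/\gamma^2\rceil,\qquad Q=\lceil32SL^2/\gamma^2\rceil,\qquad\zeta=\frac1{10K},\qquad\Lambda=64LKQ,\]
and $\eta=c_0\zeta^2/(L\Lambda)=\Omega(\gamma^8/(S^4L^4))$. Fix $g\in\calF$ and any distribution $\Pi$ on $\{f:f\sim_\eta g\}$. Our goal is to find a single answer that is valid for most $f\sim\Pi$.

Apply Lemma~\ref{lem:core}, fix a decomposition of each $f$, and ignore the scales with $r_h=0$. Let $x_h(f)\in\mathbb{Z}_{\ge0}^{r_h}$ list the extra entries of $f$ at scale $h$, padded with zeros. Define
\[P_h=2^{h-\ell_h+3},\qquad B_h=QP_h^2,\qquad w_h=\lceil2^{\ell_h}/2\rceil.\]
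Since $(P_h-1)w_h\ge2^{h+1}$, each possible list $x=x_h(f)$ can be split as $x=x^{(1)}+\cdots+x^{(P_h-1)}$, where the parts have integer entries in $[0,w_h]$. Fix one such splitting for each $x$.

\paragraph{Bundles.}
For each $e\in[K]$, scale $h$, and $k\in[B_h]$, we choose a \emph{bundle} $(e,h,k)$. This is an ordered set of $r_h$ core items $i$ with $z_i\ge2^{\ell_h}$. We can make all bundles disjoint. Indeed, scale $h$ demands $KB_hr_h$ items, and Lemma~\ref{lem:core} offers $L$ times as many. So we can serve the scales greedily in increasing order of demand.

Each core item $i\in[d]$ has an \emph{original} label $i$ and a \emph{spare} label $W+i$. This is our only use of the assumption $n\ge2W$.

\paragraph{Scenarios.}
For each $e\in[K]$, independently draw a \emph{scenario} $\omega_e$ as follows. First draw $f^e\sim\Pi$. Then, for each scale $h$, draw a uniform \emph{special} index $k_h\in[B_h]$. Give each bundle $(e,h,k)$ a list $x_{h,k}$ and a column $\xi_{h,k}\in\{0,1\}^{P_h}$, with rows numbered from $0$:
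\begin{itemize}
\item The special bundle gets the list $x_h(f^e)$ and the all-ones column.
\item Every other bundle gets an independent list distributed as $x_h(f)$ for $f\sim\Pi$, and an independent null column.
\end{itemize}
A bundle is \emph{moved} if row $0$ of its column is $1$. Let $H_e$ record which bundles of $\omega_e$ are moved, and let $H=(H_1,\ldots,H_K)$. The \emph{home} of a core item is its spare label if it lies in a moved bundle, and its original label otherwise.

\paragraph{Parts of the stream.}
We use three kinds of substreams. Any unspecified order of updates is fixed in advance.
\begin{itemize}
\item \emph{Tail $e$} goes through the scales $h$ in increasing order, and for each through $p=1,\ldots,P_h-1$. For each $k$ with $\xi_{h,k}(p)=1$, it inserts the counts $x_{h,k}^{(p)}$ on the original labels of bundle $(e,h,k)$. Let $\tau_i$ be the number of copies that it gives to the home of an item $i$ in such a bundle. Then $\tau_i=0$ if the bundle is moved. Otherwise at most one $p$ contributes, so $\tau_i\le w_h$.
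\item \emph{Epoch $e$} gives $a_i(f^e)$ copies to the home of each core item $i$. If $i$ lies in a bundle $(e,h,k)$, it gives $w_h-\tau_i$ further copies.
\item \emph{Completion $j$} gives $z_i-A_i-w_i'$ copies to the home of each core item $i$. Here $A_i$ is the number given to it by epochs $j+1,\ldots,K$. We set $w_i'=w_h$ if $i$ lies in a bundle $(j,h,k)$, and $w'_i=0$ otherwise.
\end{itemize}
The last count is nonnegative. Indeed, $\sum_ea_i(f^e)\le\lfloor z_i/2\rfloor$, and $i$ lies in at most one bundle, for which $w_h\le\lceil z_i/2\rceil$.

Finally, draw $j\in[K]$ uniformly. The stream is
\[\text{epoch }1,\ \ldots,\ \text{epoch }K,\ \text{completion }j,\ \text{tail }j.\]

\begin{lemma}\label{lem:window}
The stream has length at most $2W$, and its final window has the profile of $f^j$.
\end{lemma}
\begin{proof}
Consider the suffix that starts with epoch $j$. The home of core item $i$ receives exactly $z_i+a_i(f^j)$ copies. The special bundles of $\omega_j$ are moved, and their original labels receive the lists $x_h(f^j)$. Any other moved bundle of $\omega_j$ has no further ones in its column, so its original labels receive nothing. No other label appears. The suffix therefore has the profile of $f^j$, and in particular has length $W$. The earlier epochs have total length at most $\sum_iz_i\le W$.
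\end{proof}

By averaging, we can fix the coins of $\calA$ so that its answer lies in $\calP(f^j)$ with probability at least $1-\beta$ over this stream.

\subsection{Removing the Dependence on the Window}
Let $X$ be the state after epoch $K$, and let $X_j'$ be the state after completion $j$ is also read. Let $\nu_j(\cdot\mid H_j)$ be the conditional law of $X'_j$ given $H_j$. We define it arbitrarily on patterns $H_j$ of probability zero. In the \emph{decoupled experiment}, we draw $j$ and $\omega_j$, draw a state from $\nu_j(\cdot\mid H_j)$, and run $\calA$ on tail $j$ from that state.

\begin{lemma}[The first epoch of the window is forgotten]\label{lem:decouple}
The law of $(f^j,\text{answer})$ changes by at most $\gamma/2$ in total variation when we pass to the decoupled experiment.
\end{lemma}
\begin{proof}
Let $I_j=I(X;\omega_j\mid H,\omega_{>j})$. The chain rule gives $\sum_jI_j\le S$. For fixed $j$, the state $X_j'$ is a function of $(X,H,\omega_{>j})$. Moreover, $\omega_j$ is independent of $\omega_{>j}$ and all $H_e$ with $e\ne j$. Hence
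\[I(X_j';\omega_j\mid H_j)\le I(X,H,\omega_{>j};\omega_j\mid H_j)=I_j.\]
By Pinsker's inequality, redrawing $X_j'$ from $\nu_j(\cdot\mid H_j)$ changes the law of $(\omega_j,X_j')$ by at most $\sqrt{I_j}$. This pair determines $f^j$ and the answer. The average of $\sqrt{I_j}$ is at most $\sqrt{S/K}\le\gamma/2$.
\end{proof}

We now replace the special columns of $\omega_j$ by zero columns, one scale at a time in increasing order. Each replacement affects both the tail and the pattern $H_j$ that is given to $\nu_j$.

\begin{lemma}[The extra items are hidden]\label{lem:extra}
For each fixed $j$, each replacement changes the law of $(f^j,\text{answer})$ by at most $\gamma/(2L)$ in total variation.
\end{lemma}
\begin{proof}
Consider scale $h$. Condition on all lists at scale $h$. At every other scale, condition on the special index, the columns, and the non-special lists. Call this data $Z$. The lists at scale $h$ are i.i.d.\ and independent of $k_h$. So given $Z$, the index $k_h$ is uniform and the other columns at scale $h$ are independent null columns.

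We define a protocol in which player $p$ holds row $p$ of the columns at scale $h$. Player $0$ knows $H_j$ and samples a state from $\nu_j(\cdot\mid H_j)$. It then runs the part of the tail below scale $h$. This part is determined by $Z$, because the special columns there are already zero. Player $0$ writes down the resulting state. Each player $p=1,\ldots,P_h-1$ in turn runs its own part of scale $h$ and writes down the new state. The communication is $P_hS$ bits. By Lemma~\ref{lem:hide}, the replacement changes the law of $(k_h,\text{transcript})$ by at most
\[\sqrt{8P_h^2S/B_h}=\sqrt{8S/Q}\le\frac{\gamma}{2L}.\]
Given $Z$, $k_h$, and the transcript, the vector $f^j$ has the same law in both experiments, namely $\Pi$ conditioned on $x_h(f)=x_{h,k_h}$. The rest of the tail is determined by $Z$ and $f^j$. So passing to $(f^j,\text{answer})$ cannot increase the distance.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:char}, part 1]
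After all replacements, the special lists are never used. The answer is therefore independent of $f^j$, which has law $\Pi$. By Lemmas~\ref{lem:window}, \ref{lem:decouple}, and~\ref{lem:extra}, it lies in $\calP(f^j)$ with probability at least $1-\beta-\gamma$. Thus for every $\Pi$, some fixed answer $y$ satisfies $\Pr_{f\sim\Pi}[y\in\calP(f)]\ge1-\beta-\gamma$. The set $\calF$ is finite, and we may identify answers that are valid for the same vectors. The minimax theorem now gives the required distribution $\mu_g$, with finite support.
\end{proof}

\section{A Private Universal Sketch in the Sliding Window Model}\label{sec:sketch}
In this section, we privately and forgetfully compute a vector that is close to the window. We begin with its $L_2$ norm.

\subsection{Forgetful Norm Estimation}
Here the stream may also contain blanks, which occupy a time step but add no item. For an interval $I$ of times, let $f_I$ be its frequency vector and write $\|I\|=\|f_I\|_2$.

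\begin{lemma}\label{lem:norm}
Let $\rho\in(0,\frac1{100}]$ and $\eps_0,\delta_0\in(0,1)$. There is a forgetful algorithm that uses $\tO(\rho^{-4})$ bits and is $\eps_0$-differentially private under continual release, with the following guarantee. With probability $1-\delta_0$, at all times it estimates the $L_2$ norm of the window $f$ within $\rho\|f\|_2+A_0$, where $A_0=\tO(1/(\eps_0\rho^2))$. Without privacy, we can take $A_0=0$.
\end{lemma}

Set $\sigma=\rho/(3\lambda)$, and take $\Phi$ from Theorem~\ref{thm:ams} with failure probability $\delta_0/(2m^2)$. For each dyadic interval $J$ of length at most $W$, let $y_J$ be $\Phi f_J$ plus independent discrete Laplace noise of scale $2k\lambda/\eps_0$ in each entry. For an interval $I$ of length at most $W$, let $\tL(I)=\Est(\sum_Jy_J)$, where $J$ ranges over the pieces of $I$. By a union bound, with probability $1-\delta_0$ all such $I$ satisfy
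\begin{equation}\label{eq:good}
|\tL(I)-\|I\||\le\sigma\|I\|+A,
\end{equation}
for a suitable $A=\tO(1/(\eps_0\rho^2))$. Without noise, we take $A=0$.

For a time $j$, let $j^+=j+2^\ell$, where $2^\ell$ is the largest power of two that divides $j$. We call $\ell$ the level of $j$. If $j^+\le t$, then $[j,j^+)$ is the first piece of $[j,t]$.

\begin{algorithm}[!htb]
\caption{Forgetful private $L_2$ estimation, at time $t$}\label{alg:norm}
\begin{algorithmic}[1]
\State Update the running sum $\Phi f_{J\cap[1,t]}$ of each dyadic $J\ni t$ of length at most $W$
\State For each such $J$ that ends at $t$, form $y_J$ and erase its running sum
\State Add the timestamp $t$, and delete every timestamp $j\le t-W$
\State For each timestamp $j$, keep exactly the vectors $y_J$ for the pieces $J$ of $[j,t]$
\State Delete each timestamp $j$ with $j^+\le t$ and $\tL([j,j^+))\le\sigma\tL([j,t])+2A$\label{line:test}
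\State Delete all but the $\lceil\lambda(2+8\lambda/\sigma^2)\rceil$ latest timestamps\label{line:cap}
\State \Return $\tL([j_0,t])$ for the earliest remaining timestamp $j_0$
\end{algorithmic}
\end{algorithm}

Each piece of $[j,t]$ is either a piece of $[j,t-1]$ or ends at $t$, so Algorithm~\ref{alg:norm} has the vectors it needs. Deleting a timestamp also erases its copies of these vectors.

\begin{proof}[Proof of Lemma~\ref{lem:norm}]
One changed update affects at most $\lambda$ of the vectors $\Phi f_J$, each by at most $2k$ in $L_1$. So the collection of all $y_J$ is $\eps_0$-differentially private, and the outputs are post-processing. The space bound follows from Line~\ref{line:cap}.

Both Line~\ref{line:test} and Line~\ref{line:cap} decide the fate of $j$ using only data and timestamps from time $j$ onward. By induction, for fixed coins, the presence and contents of timestamp $j$ at time $t$ depend only on $u_j,\ldots,u_t$. The running sums also cover only times in the window. Thus the algorithm is forgetful.

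Now assume \eqref{eq:good}. For a timestamp $j$ with $j^+\le t$, Line~\ref{line:test} guarantees
\begin{align*}
j\text{ is deleted}&\ \Longrightarrow\ \|[j,j^+)\|\le2\sigma\|[j,t]\|+4A,\\
j\text{ is kept}&\ \Longrightarrow\ \|[j,j^+)\|>\tfrac\sigma2\|[j,t]\|.
\end{align*}
Let $j<j'$ be kept timestamps of the same level that were both tested. Frequencies are nonnegative and $j^+\le j'$, so
\[1\le\|[j',t]\|^2\le\|[j,t]\|^2-\|[j,j^+)\|^2\le(1-\sigma^2/4)\|[j,t]\|^2.\]
Since $\|[j,t]\|\le W$, each level has at most $1+8\lambda/\sigma^2$ such timestamps. It has at most one more with $j^+>t$. Hence Line~\ref{line:cap} never deletes anything.

Finally, let $j$ be the first time in the window, and follow $j,j^+,(j^+)^+,\ldots$ until reaching a timestamp that is still present. Each skipped timestamp $i$ was deleted by Line~\ref{line:test} at some time at most $t$. So $i^+\le t$ and $\|[i,i^+)\|\le2\sigma\|f\|_2+4A$. Levels increase along the sequence, so we skip at most $\lambda$ timestamps. The triangle inequality gives
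\[\|f\|_2\ge\|[j_0,t]\|\ge\|f\|_2-\lambda(2\sigma\|f\|_2+4A).\]
Together with \eqref{eq:good}, the error is at most $\rho\|f\|_2+5\lambda A$.
\end{proof}

\subsection{Estimating the Profile}
Fix $\eta\le\frac1{20}$ and $\eps,\delta\in(0,1)$. Let $\rho=\eta/5$, let $G=\Theta(\log\frac{nm}\delta)$ be a sufficiently large odd integer, and let $T=G(L+1)$. We use Lemma~\ref{lem:norm} with $\eps_0=\eps/(4T)$ and $\delta_0=(\delta\eta/nm)^{C}$, for a large constant $C$. Set $V=\lceil A_0/\rho\rceil$.

We also add noise of scale $24V^2T\lambda/\eps$ to certain counts. Choose $E=\tO(V^2/\eps)$, with $E\ge1$, so that all sums of this noise in Algorithm~\ref{alg:main} have magnitude at most $E$ with probability $1-\delta/3$. Finally, set
\[D=\lceil5EV^2/\eta\rceil,\qquad\theta=1/D,\qquad\Delta=DV.\]
Let $R$ be the least power of two that is at least $(100(E+1)/\theta)^4$. Note that $\theta\le\rho$. If $\Delta>W$, the accuracy claims below are trivial, so we assume $\Delta\le W$. Then $R\le\poly(W)$, and all norm estimators succeed with probability $1-\delta/3$.

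In the \emph{non-private variant}, we use no noise and set $V=E=\Delta=0$ and $\theta=\rho$.

\begin{algorithm}[!htb]
\caption{Private and forgetful universal sketch}\label{alg:main}
\begin{algorithmic}[1]
\For{each $M\in\{R,2R,\ldots,2^LR\}$ and each of $G$ independent tables}
\State Draw a public pairwise independent hash function $[n]\to[M]$, and keep only buckets $1,\ldots,R$
\For{each kept bucket $b$}
\State Run Algorithm~\ref{alg:norm} on its updates, with all other updates blank
\State Store the times of its last $V$ updates, erasing those that expire
\EndFor
\State At time $t$, publish the norm estimate $\tL_b$ of each kept bucket
\For{each $v\in[V]$}
\State Let $Z_v(t)$ be the number of kept buckets with at least $v$ updates in the window
\State Publish $\widetilde Z_v(t)=Z_v(t)+\sum_J\chi_{v,J}$, where $J$ ranges over the pieces of $[1,t]$ and the $\chi_{v,J}$ are independent discrete Laplace variables of scale $24V^2T\lambda/\eps$
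\EndFor
\EndFor
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:priv}
Algorithm~\ref{alg:main} is forgetful, is $\eps$-differentially private under continual release, and uses $\tO(R(\rho^{-4}+V))$ bits.
\end{lemma}
\begin{proof}
The algorithm stores the hash functions, the norm estimators, unexpired times, and the noise for the current pieces of $[1,t]$. This gives forgetfulness and the space bound.

Fix the hash functions. One changed update affects at most two buckets in each of the $T$ tables. So the norm estimates are $\eps/2$-differentially private.

For the counts, let $\tau_1<\tau_2<\cdots$ be the update times of one bucket, padded with $\infty$. The bucket contributes to $Z_v(t)$ exactly when $t$ lies in one of the disjoint intervals
\[[\tau_{i+v-1},\ \min(\tau_{i+v},\tau_i+W)).\]
Inserting one update changes at most $v$ of these intervals and adds one. Thus it changes the sequence $(Z_v(t)-Z_v(t-1))_t$ by at most $4v+2\le6V$ in $L_1$. The dyadic sums of these sequences, over all tables and all $v$, therefore have total sensitivity at most $12V^2T\lambda$. The published counts are post-processing of these sums with noise added, so they are $\eps/2$-differentially private.
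\end{proof}

For an integer $v\in[W]$, let $\widehat N_M(v)$ be the median over the $G$ tables of size $M$ of
\[\frac MR\,|\{b\le R:\tL_b\ge(1-2\rho)v\}|\quad\text{if }v>V,\qquad\qquad\frac MR\,\widetilde Z_v(t)\quad\text{if }v\le V.\]
Let $e_M(c)=10\sqrt{(M/R-1)c}+20c^2/(\rho M)$. We call $g\in\calF$ \emph{consistent} with the summary if for all $M$ and $v\in[W]$,
\begin{align}
N_g(v)-e_M(c_g(v))\le\widehat N_M(v)&\le N_g((1-\eta)v)+e_M(c_g(v))&&\text{if }v>V,\label{eq:heavy}\\
|\widehat N_M(v)-N_g(v)|&\le e_M(d_g)+ME/R&&\text{if }v\le V.\label{eq:light}
\end{align}

\begin{lemma}[The window is consistent]\label{lem:cons}
With probability $1-\delta$, the true window is consistent at all times $t\ge W$.
\end{lemma}
\begin{proof}
We work on the event that all norm estimates and noise sums are accurate. Fix $t$, $M$, $v$, and one table. An item is \emph{sampled} if it lands in a kept bucket. If $v>V$, let $y_i=\min(1,f_i/v)^2$. Otherwise, let $y_i=\min(1,f_i)$. Put $c=\sum_iy_i$, which equals $c_f(v)$ or $d_f$, respectively. Let $Y$ be the sum of $y_iy_{i'}$ over ordered pairs $i\ne i'$ that share a kept bucket.

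Let $U=\{i:f_i\ge v\}$ and $U'=\{i:f_i\ge(1-\eta)v\}$. Both sets have size at most $2c$. For either set, $M/R$ times the number of its sampled items is an unbiased estimate of its size, with variance at most $2(M/R-1)c$. Also, the expectation of $MY/R$ is at most $c^2/M$. By Chebyshev's and Markov's inequalities, with probability $0.9$ over the hash function, both estimates have error at most $10\sqrt{(M/R-1)c}$ and $MY/R\le20c^2/M$.

Suppose $v>V$. Each $\tL_b$ is within $\rho(L_b+v)$ of the true norm $L_b$ of its bucket. So every kept bucket that contains an item of $U$ is counted. The count is therefore at least the number of sampled items of $U$, minus $Y$. Conversely, a counted bucket has $L_b\ge(1-4\rho)v$. If it contains no item of $U'$, then its weights have sum $\Sigma\ge(1-4\rho)^2$ and maximum below $(1-5\rho)^2$. It then contributes at least
\[\Sigma\,\big(\Sigma-(1-5\rho)^2\big)\ge\rho\]
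to $Y$. So the count is at most the number of sampled items of $U'$, plus $Y/\rho$. This gives \eqref{eq:heavy} for the table.

Suppose $v\le V$. A bucket with at least $v$ updates contains either an item of $U$ or two distinct items. Hence $Z_v(t)$ is within $Y$ of the number of sampled items of $U$. This gives \eqref{eq:light} for the table.

A Chernoff bound for the median and a union bound over $t$, $M$, and $v$ complete the proof.
\end{proof}

We next show that consistency determines the window up to closeness and a few edits.

\begin{lemma}[Consistent vectors are close]\label{lem:decode}
If $f$ and $g$ are consistent with the same summary, then there is $f'\sim_\eta g$ with $\frac12\|f-f'\|_1\le\Delta$. If $d_f\ge\Delta$, we can take $f'=f$.
\end{lemma}
\begin{proof}
For $c\in[1,2W]$, let $M$ be the least table size that is at least $c\sqrt R$. Then $M/R-1\le2c/\sqrt R$. By the choice of $R$ and since $\theta\le\rho$,
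\[e_M(c)\le\theta c/4,\qquad ME/R\le E+\theta c/4.\]
We apply this with $c=c_f(v)+c_g(v)$ in \eqref{eq:heavy} and with $c=d_f+d_g$ in \eqref{eq:light}. For integers $v\in[W]$, we obtain
\begin{align}
N_f(v)&\le N_g((1-\eta)v)+\theta\,(c_f(v)+c_g(v))&&\text{if }v>V,\label{eq:h2}\\
N_f(v)&\le N_g(v)+\theta\,(d_f+d_g)+2E&&\text{if }v\le V.\label{eq:l2}
\end{align}
Here the case $c<1$ of \eqref{eq:h2} is trivial, because then $N_f(v)=0$. The same bounds hold with $f$ and $g$ exchanged. In the non-private variant, \eqref{eq:h2} already gives $f\sim_\eta g$.

First suppose $d_f+d_g\ge D$, which holds whenever $d_f\ge\Delta$. For $v\le V$, the error term in \eqref{eq:l2} is at most
\[\eta\,(d_f+d_g)/V^2\le\eta\,(c_f(v)+c_g(v)).\]
Hence $f\sim_\eta g$, and we take $f'=f$.

Now suppose $d_f+d_g<D$. The error term in \eqref{eq:h2} is less than one, so it can be dropped. Sort $f$ and $g$ in nonincreasing order. Then $f_i>V$ implies $g_i\ge(1-\eta)f_i$, and $g_i>V$ implies $f_i\ge(1-\eta)g_i$. Move each $f_i$ to the nearest integer in $[(1-\eta)g_i,\,g_i/(1-\eta)]$. Fewer than $D$ entries move, each by at most $V$. The total is now within $DV$ of $W=\|g\|_1$. We restore it by at most $DV$ unit steps that move entries toward the corresponding $g_i$. The result $f'\in\calF$ has every entry in its interval, so $f'\sim_\eta g$. Moreover, $\|f-f'\|_1\le2DV$.
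\end{proof}

We can now prove our main results. Given the current summary, the decoder picks the first consistent $g$ in a fixed order and outputs a sample from $\mu_g$. If there is no consistent vector, it outputs an arbitrary answer.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\eta$ from the first part of Theorem~\ref{thm:char}, applied with $\gamma/2$. This value does not depend on $\calP$. Run Algorithm~\ref{alg:main} with $\delta=\gamma/2$. Lemma~\ref{lem:priv} gives privacy and forgetting. The quantities $V$, $E$, $D$, $R$, and $\Delta$ are all $\poly(s,\log nm,1/\eps,1/\gamma)$, which gives the space bound. By Lemmas~\ref{lem:cons} and~\ref{lem:decode}, with probability $1-\gamma/2$ there is a suitable $f'\sim_\eta g$. Conditioned on this, the sample from $\mu_g$ lies in $\calP(f')$ with probability at least $1-\beta-\gamma/2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:est}]
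Apply the first part of Theorem~\ref{thm:char} with $\beta=1/3$ and $\gamma=1/10$, and let the decoder output a median of $\mu_g$. For every $f'\sim_\eta g$, the interval $[(1-\alpha)F(f'),(1+\alpha)F(f')]$ has mass above $1/2$ under $\mu_g$, so it contains the median. Thus the only failure event is that of Lemma~\ref{lem:cons}, which is common to all $t$ and all $F$. Finally, $|F(f)-F(f')|\le\Delta_F\Delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:char}, part 2]
Use the non-private variant with the same decoder. Then $f'=f$ and $R=O(\eta^{-4})$, so the space is $\tO(\eta^{-8})$.
\end{proof}

We note two further consequences. First, the non-private analysis uses only the accuracy of the bucket norms. Replacing Algorithm~\ref{alg:norm} by an AMS sketch therefore turns any sliding window algorithm for a label-invariant problem into a linear sketch for vectors in $\calF$, with polynomial overhead.

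Second, although the names of the heavy hitters are not label-invariant, the same summary reveals them. In a table with $M=R$, Markov's inequality shows that the bucket of item $i$ has norm between $f_i$ and $f_i+\sqrt{10/R}\,\|f\|_2$ with probability $0.9$. Taking medians estimates every $f_i$ at every time within $\eta\|f\|_2+\Delta$, with probability $1-2\delta$. This is the $L_2$ frequency guarantee studied in~\cite{BLMZ23}, now with pure privacy, continual release, and forgetting.

\section{Forgetting Can Require Exponentially More Space}\label{sec:sep}
In this section, we prove Theorem~\ref{thm:sep}. The idea is that an old update can supply an answer that stays valid but is hard to rediscover from the window.

Let $k\ge2$, $N=(200k^2)^2$, and $W=k(2N+1)$. A \emph{round} $(p,A,B)$ consists of a symbol $p\in[N]$, followed by the indicator vectors of two sets $A,B\subseteq[N]$ written with two further symbols. The round acts on a \emph{leader} in $[N]$. It keeps the leader if the leader lies in $A\cap B$, and otherwise replaces it by $p$. If the window consists of $k$ complete rounds, an answer is valid when it is the final leader for some choice of initial leader. On any other window, every answer is valid. We call $(1,[N],[N])$ the \emph{neutral} round.

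\begin{proof}[Proof of Theorem~\ref{thm:sep}]
For the upper bound, keep one leader and update it after each complete round. This takes $O(\log N)$ bits. The result is valid, as witnessed by the leader held when the window began.

For the lower bound, suppose the algorithm uses $s\le k$ bits. Let $A$ and $B$ be the two rows of a matrix of $N$ independent null columns, so that $A\cap B=\emptyset$. Let $p_1,\ldots,p_k\in[N]$ be independent and uniform. Round $i$ is
\[(p_i,\ A\cup\{p_1,\ldots,p_i\},\ B\cup\{p_1,\ldots,p_i\}).\]
Let $\mathfrak S_j$ consist of rounds $1,\ldots,k$ followed by $j-1$ neutral rounds. Let $\mathfrak S_j'$ be the same stream with rounds $1,\ldots,j-1$ replaced by neutral rounds. The two streams have the same window, and its valid answers are $p_1,\ldots,p_j$.

We claim that on $\mathfrak S_j'$, the algorithm rarely outputs $p_i$ for a given $i<j$. Fix its coins and all $p_{i'}$ with $i'\ne i$. Two players who hold $A\cup\{p_i\}$ and $B\cup\{p_i\}$ can simulate it on $\mathfrak S'_j$ with $2ks\le2k^2$ bits, and the transcript determines the output. Their input has an all-ones column at the uniform position $p_i$. Suppose this column were zero instead. A null column is zero with probability $1/2$, so the output would equal $p_i$ with probability at most
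\[\frac1N\sum_{x\in[N]}2\Pr[\text{the output on all-null columns is }x]\le\frac2N.\]
By Lemma~\ref{lem:hide}, the true probability is at most $2/N+\sqrt{32k^2/N}$. The sum of these bounds over $i<j$ is at most $1/20$.

Hence the output on $\mathfrak S_j'$ equals $p_j$ with probability at least $\frac23-\frac1{20}$. By the forgetting hypothesis, the output on $\mathfrak S_j$ equals $p_j$ with probability at least $\frac23-\frac1{20}-\frac1{10}>\frac12$. All the streams $\mathfrak S_j$ share their first $k$ rounds and then continue with neutral rounds. So the state after round $k$, together with the coins, predicts each $p_j$ with probability above $1/2$. By Fano's inequality and the independence of the $p_j$,
\[s\ge k\left(\tfrac12\log N-1\right)>k,\]
a contradiction. Therefore $s>k=\Omega(W^{1/5})$.
\end{proof}

\end{document}
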